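\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\BPTIME}{\mathsf{BPTIME}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{\textbf{An Elementary Proof of Inapproximability\\
for Sparse Vectors in Real Subspaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
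Bhattiprolu, Guruswami, Lee and Ren showed that the minimum Hamming weight of a
real subspace is NP-hard to approximate within every constant factor under
randomized reductions, even when YES instances are promised to contain a sparse
Boolean vector. Stronger assumptions give almost polynomial factors. We give a
short proof of their theorem, in full, directly from 3SAT.

Their gadget is the kernel of a random sign matrix, and its analysis rests on
Littlewood--Offord theory. We use a matrix whose entries are random integers of
polynomial size. Soundness then follows from a union bound, and completeness from
one second moment computation. The proof needs no small ball estimates, nets,
Sauer--Shelah lemma or low-degree test.
\end{abstract}

\section{Introduction}

Write $\|x\|_0$ for the number of nonzero coordinates of $x\in\R^n$. The minimum
distance problem over the reals, MDP($\R$), asks for the least value of $\|x\|_0$
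among the nonzero vectors of a given subspace. Its exact version has been known
to be NP-hard since the 1980s~\cite{McC83,CP86}. The subject of this paper is the
following hardness of approximation result, the main theorem of Bhattiprolu,
Guruswami, Lee and Ren~\cite{BGLR25}, which originates in~\cite{BL24}.

\begin{theorem}\label{thm:main}
Consider the promise problem whose input is a linear subspace $V\subseteq\R^n$
and a number $s\in\N$, and whose two cases are
\begin{itemize}\itemsep=0pt
\item[] \textup{(YES)} some nonzero $x\in V\cap\{0,1\}^n$ has $\|x\|_0\le s$;
\item[] \textup{(NO)} all nonzero $x\in V$ have $\|x\|_0\ge\gamma s$.
\end{itemize}
This problem has no polynomial time algorithm
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] for any constant $\gamma>1$, if $\NP\not\subseteq\BPP$;
\item[\textup{(b)}] for $\gamma=2^{\log^{1-\eps}n}$ with any fixed $\eps>0$, if
$\NP\not\subseteq\BPTIME(2^{\log^{O(1)}n})$;
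\item[\textup{(c)}] for $\gamma=n^{c/\log\log n}$ with some fixed $c>0$, if
$\NP\not\subseteq\bigcap_{\delta>0}\BPTIME(2^{n^\delta})$.
\end{itemize}
\end{theorem}

Our contribution is a simpler proof. The only hardness result it assumes is the
Cook--Levin theorem. As observed in~\cite{BGLR25}, the Boolean promise carries the
theorem over to the shortest vector problem (SVP), where it gives the factors of
Khot~\cite{Kho05} and Haviv and Regev~\cite{HR12}.

\begin{corollary}\label{cor:svp}
Fix $p\in[0,\infty)$. Theorem~\ref{thm:main} remains true with a lattice
$L\subseteq\Z^n$ in place of $V$ and $\|x\|_p^p$ in place of $\|x\|_0$. (For $p=0$
we keep $\|x\|_0$.)
\end{corollary}

\runin{Earlier Proofs.}
The reduction of~\cite{BGLR25} needs a real code with two properties. It must
contain many Boolean vectors of weight close to its minimum distance (weak local
density), and any two independent codewords must have a much larger joint support
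(non-overlap). The code used there is the kernel of a random $\pm1$ matrix.
Non-overlap is proved by splitting sparse vectors into compressible and
incompressible ones, and combining a restricted isometry bound, a net argument
and the two-dimensional small ball inequality of Rudelson and
Vershynin~\cite{RV09}. The distance and the number of Boolean codewords come from
Ferber, Sah, Sawhney and Zhu~\cite{FSSZ23}. Micciancio's probabilistic
Sauer--Shelah lemma~\cite{Mic01} then maps these codewords onto all assignments.

Stronger hardness results have since appeared. Wan~\cite{Wan26} obtained every
constant factor for Euclidean SVP by a deterministic reduction. Hair and
Sahai~\cite{HS26} obtained deterministic NP-hardness of minimum distance within
$n^{1-\eps}$ over every field, including $\R$. Their proof is considerably more
involved. Its quasipolynomial warm-up already uses tables of polynomials on lines
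and planes, a derivative-based bound on collisions between table entries, and the
axis-parallel low-degree test. Further steps bring the size down to polynomial.
We do not match their factor, and our reduction, like that of~\cite{BGLR25}, has
two-sided error.

\runin{Overview of the Reduction.}
We keep the outline of~\cite{BGLR25}. A witness is encoded as a rank one matrix
$yy^T$ whose columns lie in a code, and non-overlap forces matrices of higher
rank to be heavy. Three changes remove the machinery.
\begin{enumerate}\itemsep=2pt
\item \emph{Large entries.} The columns of our parity check matrix are uniform in
a box $\{-B,\dots,B\}^h$ with $B$ polynomially large. The trivial bound on the
number of points of the box in a subspace is then strong enough to give both
distance and non-overlap.
\item \emph{One witness at a time.} Each literal of each clause receives its own
list of random columns. A satisfying assignment selects one list per clause, and
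we only need to pick one column from each selected list so that the picks sum to
zero. Nothing has to be projected onto the hypercube.
\item \emph{A second moment in closed form.} In Fourier terms, the second moment
of the number of such zero sums is the $k$-th power of an $L^k$ norm. One use of
the triangle inequality bounds it.
\end{enumerate}

\runin{Sources of the Ideas.}
The weight bound for rank two matrices in a tensor code goes back to Gopalan,
Guruswami and Raghavendra~\cite{GGR11}, and its use in hardness proofs to Austrin
and Khot~\cite{AK14}. Applying it over $\R$, with weak local density and
non-overlap as the gadget properties, is the idea of~\cite{BL24,BGLR25}.
Amplification by tensoring is as in~\cite{DMS03}. Our consistency constraints are
those of Karp's reduction from satisfiability to clique~\cite{Kar72}. The union
bound is a Gilbert--Varshamov argument using Odlyzko's count of the points of a
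cube in a subspace~\cite{Odl88}; see~\cite{KS19,KL20} for related work on
independent columns in bounded integer matrices. Fourier inversion and second
moments are standard tools for finding zero sums among random integers and
vectors~\cite{BCP01,HR18}. What we add is the choice of gadget and encoding for
which these elementary tools suffice.

\section{Preliminaries and Proof Overview}

Logarithms are to base $2$. A subspace is presented by homogeneous linear
equations with integer coefficients. Gaussian elimination converts between this
presentation and a basis in polynomial time.

\subsection{Hardness of 3SAT}\label{sec:sat}

By the Cook--Levin theorem, every language in $\NP$ reduces in polynomial time to
satisfiability of formulas with three literals per clause, repetitions allowed.
Repeating clauses, we may assume that an input of length $m$ produces $k$ clauses,
where $k$ is a multiple of $4$ and $\max\{m,100\}\le k\le m^{O(1)}$.

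\subsection{Hamming Weight in Tensor Codes}

For a subspace $U$, the $r$-th generalized Hamming weight $d_r(U)$ is the least
size of a set containing the supports of $r$ linearly independent vectors of
$U$~\cite{Wei91}. It is $\infty$ if $\dim U<r$. Thus $d_1$ is the minimum distance,
and passing to a smaller subspace cannot decrease $d_r$. We write $U\otimes W$ for
the space of matrices with all columns in $U$ and all rows in $W$.

\begin{lemma}\label{lem:tensor}
If $Y\in U\otimes W$ has rank at least $r\ge1$, then $\|Y\|_0\ge d_r(U)\,d_1(W)$.
\end{lemma}

\begin{proof}
Looking at $r$ independent columns shows that $Y$ has at least $d_r(U)$ nonzero
rows. Each such row has at least $d_1(W)$ nonzero entries.
\end{proof}

We use $r=2$ to create a gap and $r=1$ to amplify it.

\subsection{Why Large Entries Help}

This subsection only motivates the parameters. Draw $k$ lists of $N$ vectors from
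$\{-B,\dots,B\}^h$, where $N$ is much larger than $k$. There are $N^k$ ways to pick
one vector per list, and about $(kB)^h$ possible sums. So we expect a zero sum once
\[
k\log N>h\log(kB).
\]
On the other hand, $w$ given vectors satisfy $r$ independent linear relations with
probability at most about $B^{-r(h-w)}$. So no $w$ of the vectors should do so while
\[
w\log N<r(h-w)\log B.
\]
Take $h$ to be a large multiple of $k$ and $B$ a large power of $k$. Then
$h-w\approx h$ for $w\le 2k$, and $\log(kB)\approx\log B$. Choosing $N$ just above
the first threshold gives Boolean kernel vectors of weight $k$, while $d_1$ is
nearly $k$ and $d_2$ is nearly $2k$. All we need is $d_1d_2\ge(1+\Omega(1))k^2$.
For $\pm1$ entries this counting fails, because the factor $k$ in $kB$ dominates.
Recovering that loss is the role of Littlewood--Offord theory in~\cite{BGLR25}.

\section{A PCP-Free Randomized Reduction from 3SAT}\label{sec:red}

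\subsection{The Coding Gadget}

For a positive multiple $k$ of $4$, put
\[
h=10k,\qquad B=k^{10},\qquad N=k^{112},\qquad
I=[k]\times[3]\times[N],\qquad M=|I|=3k^{113}.
\]
We have not tried to make the exponents small. Draw vectors $g_u$, $u\in I$,
independently and uniformly from the box $Q=\{-B,\dots,B\}^h$, and let
\[
K=\Big\{y\in\R^I:\ \sum_{u\in I}y_ug_u=0\Big\}.
\]
(With fair coins, truncated rejection sampling produces this distribution up to an
exponentially small error, which we ignore.) The following two lemmas are proved
in Section~\ref{sec:gadget}.

\begin{lemma}[Distance and Non-Overlap]\label{lem:dist}
With probability at least $1-2/k$, we have $d_1(K)>3k/4$ and $d_2(K)>3k/2$.
\end{lemma}

\begin{lemma}[Weak Local Density]\label{lem:zero}
Fix $\ell_1,\dots,\ell_k\in[3]$. With probability at least $1-2/k$, there are
$j_1,\dots,j_k\in[N]$ such that $\sum_{i=1}^k g_{(i,\ell_i,j_i)}=0$.
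\end{lemma}

\subsection{Reduction}

\noindent\textbf{Input.} A formula $\Phi$ with $k$ clauses, as in
Section~\ref{sec:sat}.

\runin{Output Subspace.}
The index $(i,\ell,j)\in I$ \emph{stands for} the $\ell$-th literal of clause $i$.
Call $I_i=\{i\}\times[3]\times[N]$ the $i$-th \emph{block}. Two distinct indices
\emph{conflict} if they lie in the same block or stand for complementary literals.
Define
\begin{align*}
C&=\Big\{y\in K:\ \sum_{u\in I_1}y_u=\sum_{u\in I_2}y_u=\dots=\sum_{u\in I_k}y_u\Big\},\\
V&=\big\{Y\in C\otimes C:\ Y=Y^T,\ \text{and } Y[u,v]=0
\text{ whenever $u$ and $v$ conflict}\big\}.
\end{align*}
The subspace $V\subseteq\R^{M^2}$ is defined by $k^{O(1)}$ homogeneous equations
with integer coefficients of magnitude at most $B$. They can be written down in
polynomial time.

\subsection{Analysis}

\begin{proposition}\label{prop:gap}
If $\Phi$ is satisfiable, then with probability at least $1-2/k$ the space $V$
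contains a Boolean matrix of weight $k^2$. If $\Phi$ is unsatisfiable, then with
probability at least $1-2/k$ we have $d_1(V)>\frac98k^2$.
\end{proposition}

\begin{proof}
\textbf{Completeness.} Fix a satisfying assignment, and let $\ell_i$ be the
position of a true literal in clause $i$. These choices do not depend on the
random vectors. Take $j_1,\dots,j_k$ from Lemma~\ref{lem:zero}, and let $y$ be the
indicator vector of $\{(i,\ell_i,j_i):i\in[k]\}$. Then $y\in K$ and all block sums
of $y$ equal $1$, so $y\in C$. The indices in its support lie in different blocks
and stand for true literals, so no two conflict. Hence $yy^T\in V$, and this matrix
is Boolean of weight $k^2$.

\runin{Soundness.} Suppose that $\Phi$ is unsatisfiable and that the conclusion of
Lemma~\ref{lem:dist} holds. Let $Y\in V$ be nonzero.

If $Y$ has rank one, then by symmetry $Y=\pm yy^T$ with $0\ne y\in C$. No two
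indices in the support of $y$ conflict. In particular, each block contains at most
one nonzero entry of $y$. Some block sum is therefore nonzero, and since the block
sums are equal, every block contains a nonzero entry. So the support of $y$ selects
a literal from every clause, with no two complementary. Making these literals true
satisfies $\Phi$, a contradiction.

Thus $Y$ has rank at least two. Since $C\subseteq K$, Lemma~\ref{lem:tensor} gives
\[
\|Y\|_0\ \ge\ d_2(K)\,d_1(K)\ >\ \frac{3k}2\cdot\frac{3k}4\ =\ \frac98k^2.\qedhere
\]
\end{proof}

\subsection{Gap Amplification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a language in $\NP$ and an input of length $m\ge2$, and construct $V$ as
above. Its ambient dimension $n_0=M^2$ satisfies $m\le n_0\le m^A$, where the
constant $A$ depends only on the language. For $t\ge1$, output
\[
V^{\otimes t}=V^{\otimes(t-1)}\otimes V\subseteq\R^n,\qquad n=n_0^t,\qquad s=k^{2t}.
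\]
This space consists of the $t$-dimensional arrays all of whose axis-parallel lines
lie in $V$, so its equations can be written in time $n^{O(1)}$.

If $x\in V$ is Boolean of weight $k^2$, then $x^{\otimes t}\in V^{\otimes t}$ is
Boolean of weight $s$. If $d_1(V)>\frac98k^2$, then Lemma~\ref{lem:tensor} with
$r=1$ and induction give $d_1(V^{\otimes t})>(9/8)^ts$. By
Proposition~\ref{prop:gap}, a polynomial time algorithm for a gap
$\gamma\le(9/8)^t$ would therefore decide the language with bounded error in time
$n^{O(1)}$. It remains to choose $t$. We may assume that $m$ is large.

(a) Take a constant $t$ with $(9/8)^t\ge\gamma$. The running time is $m^{O(1)}$, so
an algorithm would give $\NP\subseteq\BPP$.

(b) We may assume $\eps<1$. Take $t=\lceil(\log n_0)^{1/\eps}\rceil$. Then
$\log n=t\log n_0\le t^{1+\eps}$, and so
$\log^{1-\eps}n\le t^{1-\eps^2}\le t\log(9/8)$. The running time is
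$2^{\log^{O(1)}m}$, so an algorithm would contradict the assumption.

(c) By assumption, we can choose the language to lie outside
$\BPTIME(2^{m^\delta})$ for some $\delta>0$. Take $t=\lceil m^{\delta/2}\rceil$.
The running time is $2^{O(t\log m)}\le2^{m^\delta}$. Also
$\log\log n\ge\log t\ge\frac{\delta}{2A}\log n_0$, whence
\[
\frac{\log n}{\log\log n}\le\frac{2A}{\delta}\,t.
\]
So $n^{c/\log\log n}\le(9/8)^t$ for the constant $c=\frac{\delta}{2A}\log(9/8)$, and
an algorithm for this gap would contradict the choice of language.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:svp}]
Given an instance $(V,s)$ of Theorem~\ref{thm:main}, let $L=V\cap\Z^n$. A basis of
the integer kernel of an integer matrix can be computed in polynomial time from the
Hermite normal form~\cite{KB79}. Integer vectors satisfy $\|x\|_p^p\ge\|x\|_0$, with
equality for Boolean vectors, so both cases of the promise are preserved.
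\end{proof}

\section{Non-Overlap and Weak Local Density for a Random Integer Kernel}
\label{sec:gadget}

\subsection{Non-Overlap by a Union Bound}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Let $d=3k/4$ and $r\in\{1,2\}$. If $d_r(K)\le rd$, then some $rd$ of the vectors
$g_u$, with distinct indices, satisfy $r$ independent linear relations. They can
then be ordered so that the last $r$ lie in the span $W$ of the first $rd-r$.

Fix a sequence of $rd$ distinct indices, and condition on the first $rd-r$ vectors.
A point of $W$ is determined by a fixed set of $\dim W\le2d$ of its coordinates, so
$|W\cap Q|\le(2B+1)^{2d}$. Each of the last $r$ vectors therefore lands in $W$ with
probability at most $(2B+1)^{2d-h}$, independently of the others. There are at most
$M^{rd}$ sequences, so
\[
\Prob[d_r(K)\le rd]\ \le\ \left(\frac{M^d}{(2B+1)^{h-2d}}\right)^{r}
\ \le\ \left(\frac{(3k^{113})^{3k/4}}{(2k^{10})^{17k/2}}\right)^{r}
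\ \le\ k^{-rk/4}\ \le\ \frac1k .
\]
Here we used $113\cdot\frac34-10\cdot\frac{17}2=-\frac14$. Add the bounds for $r=1$
and $r=2$.
\end{proof}

\subsection{Weak Local Density by a Second Moment}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Write $g_{ij}=g_{(i,\ell_i,j)}$, and let $X$ be the fraction of tuples
$(j_1,\dots,j_k)\in[N]^k$ with $\sum_i g_{ij_i}=0$. We must show that
$\Prob[X>0]\ge1-2/k$.

\runin{First Moment.}
The mean $\E X$ is the probability that $k$ independent uniform points of $Q$ sum to
zero. Since $Q=-Q$, this is the probability that two independent sums of $k/2$ such
points are equal. Such a sum has at most $(kB+1)^h$ possible values, so
$\E X\ge(kB+1)^{-h}$ by Cauchy--Schwarz. Setting $a=(\E X)^{1/k}$, we get
\begin{equation}\label{eq:first}
1/a\ \le\ (k^{11}+1)^{10}\ \le\ 2k^{110}.
\end{equation}

\runin{Second Moment.}
Give the torus $\T=(\R/\Z)^h$ its uniform probability measure, and let
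$e(z)=\exp(2\pi\sqrt{-1}\,z)$. For $\theta\in\T$, put
\[
f_i(\theta)=\frac1N\sum_{j=1}^Ne(\langle\theta,g_{ij}\rangle),
\qquad \varphi(\theta)=\E f_i(\theta).
\]
The function $\varphi$ does not depend on $i$, and it is real because $Q=-Q$. For
$v\in\Z^h$, the integral of $e(\langle\theta,v\rangle)$ is $1$ if $v=0$ and $0$
otherwise. Hence $X=\int_\T\prod_if_i(\theta)\,d\theta$. The $f_i$ are independent,
so $\E X=\int_\T\varphi^k$. As $k$ is even, this says that $\|\varphi\|_{L^k(\T)}=a$.

Expanding $f_i(\theta)f_i(\eta)$ gives $N^2-N$ terms that involve two independent
vectors, and $N$ terms that involve the same vector twice. Using independence over
$i$ again,
\[
\E X^2=\iint_{\T\times\T}\prod_{i=1}^k\E\big[f_i(\theta)f_i(\eta)\big]\,d\theta\,d\eta
=\iint_{\T\times\T}\Big(\big(1-\tfrac1N\big)\varphi(\theta)\varphi(\eta)
+\tfrac1N\varphi(\theta+\eta)\Big)^k d\theta\,d\eta .
\]
In $L^k(\T\times\T)$, the function $\varphi(\theta)\varphi(\eta)$ has norm $a^2$ and
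the function $\varphi(\theta+\eta)$ has norm $a$. The triangle inequality gives
$\E X^2\le(a^2+a/N)^k$. By Cauchy--Schwarz, Bernoulli's inequality
and~\eqref{eq:first},
\[
\Prob[X>0]\ \ge\ \frac{(\E X)^2}{\E X^2}\ \ge\ \Big(1+\frac1{aN}\Big)^{-k}
\ \ge\ 1-\frac{k}{aN}\ \ge\ 1-\frac2k.\qedhere
\]
\end{proof}

\end{document}
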